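\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\DGA}{DGA}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\sbr}[2]{[{#1}\bullet{#2}]}
\newcommand{\om}[1]{\omega^{#1}}
\newcommand{\bom}[1]{{\overline\omega}^{#1}}
\newcommand{\bT}{{\overline T}}
\def\dbar{\overline\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d.\vspace{0.2in}}

\begin{document}

\title{Self-Mirror Nilpotent Algebras in Dimension Six:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cleyton and Poon determined the six-dimensional nilpotent Lie algebras
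that carry a pseudo-K\"ahler structure whose complex and symplectic
differential Gerstenhaber algebras are quasi-isomorphic. This article
gives a short proof of their theorem that uses no classification of Lie
algebras. The main step attaches a $2\times 2$ matrix to each element of
degree one and compares the ratio of its off-diagonal entries on the two
sides.
\end{abstract}

\noindent Keywords: Nilpotent Algebra, Gerstenhaber Algebra,
Pseudo-K\"ahler Structure, Weak Mirror Symmetry.

\medskip

\noindent AMS Subject Classification: Primary 17B30. Secondary 16E45,
32G05, 53D45.

\section{Introduction}

A pseudo-K\"ahler structure on a real Lie algebra $\lie g$ consists of an
integrable complex structure $J$ and a symplectic form $\Omega$ of type
$(1,1)$. Each of the two has a differential Gerstenhaber algebra (DGA).
Motivated by Merkulov's weak mirror symmetry, Cleyton and Poon \cite{CP}
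asked on which six-dimensional nilpotent algebras one can choose
$(J,\Omega)$ so as to have a quasi-isomorphism
\[
\DGA(\lie g,J)\rightleftharpoons\DGA(\lie g,\Omega).
\]
They found exactly five:
\begin{gather*}
\lie h_1=(0,0,0,0,0,0),\quad \lie h_6=(0,0,0,0,12,13),\quad
\lie h_8=(0,0,0,0,0,12),\\
\lie h_9=(0,0,0,0,12,14+25),\quad \lie h_{10}=(0,0,0,12,13,14).
\end{gather*}
Here an algebra is described by $(de^1,\dots,de^6)$ for a basis of its
dual, and $jk$ stands for $e^j\wedge e^k$.

The proof in \cite{CP} builds on the classification results of Salamon
\cite{Salamon} and Ugarte \cite{Ugarte}. It recognizes, from the complex
structure equations, each of the sixteen algebras having a nilpotent
complex structure, and then tabulates the Lie algebra in degree one of
$\DGA(\lie g,J)$. Six candidates survive. The sixth,
$\lie h_{11}=(0,0,0,12,13,14+23)$, is removed by studying the equations
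for an isomorphism with twenty-one unknown coefficients. The closest later
work is by Cleyton, Lauret and Poon \cite{CLP}. They find the mirror
images of the special Lagrangian structures on semi-direct products,
including those on $\lie h_{11}$, but their classification is limited to
that class of pseudo-K\"ahler structures.

Our purpose is to prove the theorem directly. Apart from the construction
of the two DGAs, the only result we quote is Ugarte's reduced form of the
complex structure equations, which is also the starting point of
\cite{CP}. The tables of \cite{CP} are neither used nor rederived.

Section \ref{sec:dga} fixes the definitions and introduces an invariant
$\Sigma$, obtained by letting an element of degree one act on one factor
of its own differential. Section \ref{sec:nil} contains the structure
equations. In Section \ref{sec:comp}, two dimension counts leave the five
algebras above and one further family of complex structures. Proposition
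\ref{prop:key} excludes this whole family by one evaluation of $\Sigma$ on
each side. This is the new step: it requires neither solving for an
isomorphism nor knowing which real algebras underlie the family.

In Section \ref{sec:appl}, a single lemma supplies the isomorphisms for
all five algebras. The result is stated in Theorem \ref{main}.

\section{Differential Gerstenhaber Algebras}\label{sec:dga}

\subsection{DGA of complex and symplectic structures}

We keep the conventions of \cite{CP}. Every DGA below is the exterior
algebra $\lie a$ of a finite dimensional complex vector space $\lie a^1$.
It is determined, through the Leibniz rules, by a Lie bracket $\sbr{-}{-}$
on $\lie a^1$ and a differential $\lie a^1\to\wedge^2\lie a^1$. The
Chevalley--Eilenberg (C-E) differential of a Lie algebra is given by
$d\alpha(X,Y)=-\alpha([X,Y])$. Wedge signs are often omitted.

Let $J$ be a complex structure on $\lie g$, always assumed integrable. Let
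$T_j$ be a basis of $\lie g^{(1,0)}$ and $\om j$ the dual $(1,0)$-forms.
Then $\DGA(\lie g,J)$ is generated by
$\lie f^1=\lie g^{(1,0)}\oplus\lie g^{*(0,1)}$, with
\begin{gather*}
\sbr{X+\alpha}{Y+\beta}=[X,Y]+\iota_Xd\beta-\iota_Yd\alpha,\\
\dbar\alpha=(d\alpha)^{0,2},\qquad
\dbar X=\sum_j\bom j\wedge[\bT_j,X]^{1,0}.
\end{gather*}

For a symplectic form $\Omega$ on $\lie g$, put $X^\flat=\iota_X\Omega$.
Then $\DGA(\lie g,\Omega)$ is generated by $\lie g_\CC^*$, with the C-E
differential and the bracket
\[
\sbr{X^\flat}{Y^\flat}=[X,Y]^\flat .
\]
Its Lie algebra in degree one is thus isomorphic to $\lie g_\CC$, and all
its operations commute with complex conjugation.

\subsection{Quasi-isomorphisms}

A homomorphism of DGAs is a complex linear map preserving unit, degree,
product, bracket and differential. It is a \emph{quasi-isomorphism} if it
is bijective on cohomology. As in \cite{CP}, two DGAs are
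\emph{quasi-isomorphic} if there is such a map from one of them to the
other. The following is the case of \cite[Proposition 10]{CP} that we
need.

\begin{lemma}\label{lem:quasi}
Let $\lie k$ and $\lie l$ be nilpotent Lie algebras of the same finite
dimension. A homomorphism $\Phi\colon(\wedge\lie l^*,d)\to(\wedge\lie
k^*,d)$ of differential graded algebras that is injective on $H^1$ is an
isomorphism.
\end{lemma}
\bproof In degree one, $\Phi$ is the transpose of a Lie algebra
homomorphism $\psi\colon\lie k\to\lie l$. Since $H^1(\lie l)=(\lie
l/[\lie l,\lie l])^*$, the hypothesis says that $\psi(\lie k)+[\lie l,\lie
l]=\lie l$. A nilpotent Lie algebra is generated by any subspace that
spans it modulo commutators. So $\psi$ is onto, and hence bijective.
\eproof

\subsection{An invariant}

Regard $\wedge^2\lie a^1$ as a subspace of $\lie a^1\otimes\lie a^1$ by
$p\wedge q=p\otimes q-q\otimes p$. The rank and the transpose $M^t$ of a
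tensor $M\in\lie a^1\otimes\lie a^1$ are those of its matrix in any basis.

\begin{definition}
Let $\lie a$ be a DGA with differential $d$. For $\xi\in\lie a^1$, write
$\ad_\xi=\sbr{\xi}{-}$ and set
\[
Q(\xi)=(\ad_\xi\otimes 1)(d\xi),\qquad
\Sigma(\xi)=\{\lambda\in\CC:\rank(Q(\xi)-\lambda Q(\xi)^t)\le 1\}.
\]
\end{definition}

The definition involves no choices, so $\Sigma(\Phi\xi)=\Sigma(\xi)$ for
every isomorphism $\Phi$ of DGAs. The use of the pencil $M-\lambda M^t$,
or equivalently of the cosquare of $M$, is classical in the theory of
bilinear forms; see \cite{HS}.

\begin{lemma}\label{lem:ratio}
Suppose that $Q(\xi)=\alpha\,p\otimes p+\beta\,q\otimes p+\gamma\,p\otimes
q$, with $p$ and $q$ linearly independent. If $\beta\gamma\neq0$, then
$\Sigma(\xi)=\{\beta/\gamma,\gamma/\beta\}$. If $\beta=\gamma=0$, then
$\Sigma(\xi)=\CC$.
\end{lemma}
\bproof The $2\times2$ matrix of $Q(\xi)-\lambda Q(\xi)^t$ with respect to
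$p,q$ has determinant $-(\beta-\lambda\gamma)(\gamma-\lambda\beta)$.
\eproof

\section{Pseudo-K\"ahler Structures on Nilpotent Algebras}\label{sec:nil}

From now on $\lie g$ is a six-dimensional real nilpotent Lie algebra.

\subsection{Structure equations}

\begin{proposition}\label{prop:ugarte}
{\rm\cite[Theorem 2.2]{Ugarte}} Every complex structure on $\lie g$ has a
basis of $(1,0)$-forms such that $d\om1=0$ and either
\begin{equation}\label{eq:non}
d\om2=E\om1\om3+\om1\bom3,\qquad
d\om3=A\om1\bom1+ib\,\om1\bom2-ib\bar E\om2\bom1,
\end{equation}
with $A,E\in\CC$, $|E|=1$ and $b\in\RR\setminus\{0\}$, or
\begin{equation}\label{eq:nil}
d\om2=\epsilon\om1\bom1,\qquad
d\om3=\rho\om1\om2+A\om1\bom1+B\om1\bom2+C\om2\bom1+D\om2\bom2,
\end{equation}
with $\epsilon,\rho\in\{0,1\}$, $A,B,C,D\in\CC$ and
$\epsilon A=\epsilon D=0$.
\end{proposition}

Conversely, the equations \eqref{eq:nil} satisfy $d^2=0$ for all such
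constants, and define a nilpotent algebra with a complex structure.

Let $(J,\Omega)$ be pseudo-K\"ahler. Then $\Omega=i\sum h_{jk}\om j\bom k$
for an invertible Hermitian matrix $(h_{jk})$, and $d\Omega=0$ reads
\begin{equation}\label{eq:closed}
\Omega([X,Y],Z)+\Omega([Y,Z],X)+\Omega([Z,X],Y)=0.
\end{equation}
In particular, \emph{the center is $\Omega$-orthogonal to all
commutators}. The next lemma is due to Cordero, Fern\'andez and Ugarte
\cite{CFU}; we include a proof.

\begin{lemma}\label{lem:cfu}
If $(J,\Omega)$ is pseudo-K\"ahler, then \eqref{eq:non} does not occur.
\end{lemma}
\bproof Under \eqref{eq:non}, the vector $Z=T_3-E\bT_3$ is central, and
\[
[T_1,T_3]=-ET_2,\qquad [T_3,\bT_2]=0,\qquad [\bT_2,T_1]=ibZ.
\]
As $\bT_2$ is a commutator, $ih_{32}=\Omega(Z,\bT_2)=0$. Equation
\eqref{eq:closed} for $T_1,T_3,\bT_2$ gives $-E(ih_{22}+bh_{33})=0$, so
the real numbers $h_{22}$ and $h_{33}$ vanish. The lower right $2\times2$
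block of $(h_{jk})$ is then zero, and the matrix is singular. \eproof

\subsection{The equations of $\DGA(\lie g,J)$}

Assume \eqref{eq:nil}. By the definitions, $\bom1,\bom2,T_3$ are
$\dbar$-closed and
\begin{equation}\label{eq:dbar}
\begin{gathered}
\dbar\bom3=\rho\bom1\bom2,\qquad \dbar T_2=(C\bom1+D\bom2)T_3,\\
\dbar T_1=\epsilon\bom1T_2+(A\bom1+B\bom2)T_3.
\end{gathered}
\end{equation}
The only brackets of basis elements of $\lie f^1$ that can be non-zero are
\begin{equation}\label{eq:br}
\begin{aligned}
\sbr{T_1}{T_2}&=-\rho T_3,&\qquad
\sbr{T_1}{\bom3}&=-\bar A\bom1-\bar C\bom2,\\
\sbr{T_1}{\bom2}&=-\epsilon\bom1,&
\sbr{T_2}{\bom3}&=-\bar B\bom1-\bar D\bom2.
\end{aligned}
\end{equation}
In the order $\bom1,\bom2,T_3,\bom3,T_2,T_1$, the differential of each
generator involves only earlier ones. Hence $\dbar$ is the C-E
differential of a six-dimensional nilpotent algebra. By Lemma
\ref{lem:quasi}, a quasi-isomorphism between $\DGA(\lie g,J)$ and
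$\DGA(\lie g,\Omega)$, in either direction, is an isomorphism. Its
existence implies that $\lie f^1\cong\lie g_\CC$ as Lie algebras.

\section{Comparison of $\DGA(\lie g,J)$ and $\DGA(\lie g,\Omega)$}
\label{sec:comp}

Throughout this section $J$ is given by \eqref{eq:nil}. If $\epsilon=1$
and $d\om3=0$, we interchange $\om2$ and $\om3$ to obtain $\epsilon=0$. So
we assume that $(\rho,B,C)\neq(0,0,0)$ when $\epsilon=1$.

\subsection{The case when $\epsilon=0$}

\begin{lemma}\label{lem:zero}
If $\epsilon=0$ and $\lie f^1\cong\lie g_\CC$, then $\lie g$ is isomorphic
to $\lie h_1$, $\lie h_8$ or $\lie h_6$.
\end{lemma}
\bproof By \eqref{eq:br}, the elements $\bom1,\bom2,T_3$ are central in
$\lie f^1$. So the center of $\lie g$ has dimension at least three. By
\eqref{eq:nil}, $[\lie g,\lie g]$ is central and has dimension at most
two. Enlarge it to a three-dimensional central subspace, and let
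$V\subset\lie g^*$ be the annihilator of that subspace. Then $\dim V=3$,
$dV=0$, and $d\lie g^*$ is a subspace of $\wedge^2V$ of dimension at most
two. In dimension three every two-form is decomposable, and any two have a
common factor. Hence $d\lie g^*$ is $0$, $\langle e^1e^2\rangle$ or
$\langle e^1e^2,e^1e^3\rangle$ for some basis $e^1,e^2,e^3$ of $V$.
\eproof

\subsection{The case when $\epsilon=1$}

Now $A=D=0$. Up to conjugation, the only brackets of basis elements of
$\lie g_\CC$ that can be non-zero are
\begin{equation}\label{eq:g}
[T_1,\bT_1]=\bT_2-T_2,\qquad [T_1,T_2]=-\rho T_3,\qquad
[T_1,\bT_2]=-BT_3+\bar C\,\bT_3.
\end{equation}

\begin{lemma}\label{lem:one}
If $\epsilon=1$ and $\lie f^1\cong\lie g_\CC$, then $|C|=|B-\rho|\neq0$.
\end{lemma}
\bproof By \eqref{eq:br},
\[
\sbr{\lie f^1}{\lie f^1}=\langle\bom1,\rho T_3,\bar C\bom2\rangle,\qquad
\sbr{\lie f^1}{\sbr{\lie f^1}{\lie f^1}}\subset\langle\bom1\rangle.
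\]
On the other hand, $[\lie g_\CC,[\lie g_\CC,\lie g_\CC]]$ contains
$[T_1,T_2-\bT_2]=(B-\rho)T_3-\bar C\,\bT_3$ and its conjugate. These two
vectors must be dependent, so $|C|=|B-\rho|$. If both numbers were zero,
we would have $B=\rho=1$ and $C=0$. The commutator ideals of $\lie f^1$
and $\lie g_\CC$ would then have dimensions two and three. \eproof

\begin{proposition}\label{prop:key}
Let $(J,\Omega)$ be pseudo-K\"ahler, with $\epsilon=\rho=1$ and $BC\neq0$.
Then $\DGA(\lie g,J)$ and $\DGA(\lie g,\Omega)$ are not isomorphic.
\end{proposition}
\bproof \emph{The complex side.} The subalgebra
$N=\langle\bom1,\bom2,T_2,T_3\rangle$ of $\lie f^1$ is abelian, and
$\dbar\lie f^1\subset\wedge^2N$. Moreover $\dbar N$ is spanned by
$\bom1T_3$, a product of central elements. So $Q(\xi)$ depends only on
$\xi$ modulo $N$, and we may take $\xi=sT_1+t\bom3$. Then
\begin{gather*}
\dbar\xi=s\,\bom1T_2+sB\,\bom2T_3+t\,\bom1\bom2,\\
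\sbr{\xi}{T_2}=-sT_3+t\bar B\bom1,\qquad \sbr{\xi}{\bom2}=-s\bom1,
\end{gather*}
and therefore
\[
Q(\xi)=st(1-\bar B)\,\bom1\otimes\bom1+s^2\,T_3\otimes\bom1
-s^2B\,\bom1\otimes T_3.
\]
By Lemma \ref{lem:ratio},
\begin{equation}\label{eq:sigmaJ}
\Sigma(\xi)=\{-B,-1/B\}\quad\mbox{or}\quad\Sigma(\xi)=\CC,\qquad
\mbox{for every }\xi\in\lie f^1.
\end{equation}

\emph{The symplectic side.} The central vector $T_3$ is orthogonal to the
commutators $\bT_3$ and $\bT_2-T_2$, so $h_{33}=h_{32}=0$. Put $u=h_{31}$
and $v=h_{22}\in\RR$. Both are non-zero, since $\det(h_{jk})=-v|u|^2$.
Equation \eqref{eq:closed} for $T_1,T_2,\bT_1$ reads $-iu-i\bar B\bar
u+iv=0$. That is,
\begin{equation}\label{eq:v}
v=u(1+m),\qquad\mbox{where}\quad m=\bar B\bar u/u.
\end{equation}
In particular $m\neq-1$.

Since $T_3^\flat=iu\bom1$, the forms $\bom1$ and $\om1$ are central in
$\lie g_\CC^*$. Modulo these two forms, $T_2^\flat\equiv iv\bom2$ and
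$\bT_2^\flat\equiv-iv\om2$. For $\eta=T_1^\flat$, the last two equations
in \eqref{eq:g} thus become
\[
v\sbr{\eta}{\bom2}=-u\bom1,\qquad
v\sbr{\eta}{\om2}=Bu\bom1+\bar C\bar u\om1.
\]
Furthermore,
\[
d\eta=i\bar u\,(\bom1\bom2+\bar B\bom1\om2+\bar C\bom2\om1)
+ih_{12}\bom1\om1.
\]
Applying $\ad_\eta\otimes1$, we get
\[
Q(\eta)=-\frac{i\bar u}{v}\Bigl((|B|^2-1)u\,\bom1\otimes\bom1
+\bar B\bar C\bar u\,\om1\otimes\bom1+\bar Cu\,\bom1\otimes\om1\Bigr).
\]
By Lemma \ref{lem:ratio}, $\Sigma(\eta)=\{m,1/m\}$. By conjugation,
$\Sigma(\bar\eta)=\{\bar m,1/\bar m\}$.

\emph{Comparison.} If the two DGAs are isomorphic, \eqref{eq:sigmaJ} gives
\begin{equation}\label{eq:m}
m,\ \bar m\in\{-B,-1/B\}.
\end{equation}
Suppose that $m$ is real. By \eqref{eq:v}, $u=v/(1+m)$ is real, and so
$m=B$. This contradicts \eqref{eq:m}, because $-B$ and $-1/B$ then have
the sign opposite to that of $m$.

Suppose that $m$ is not real. Then \eqref{eq:m} forces $\bar m=1/m$, and
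$v=\bar v$ becomes $u(1+m)=\bar u(1+m)/m$. Hence $m=\bar u/u$, which means
that $B=1$. Now \eqref{eq:m} gives $m=-1$, again a contradiction. \eproof

\section{Application}\label{sec:appl}

\subsection{Five complex structures}

Consider \eqref{eq:nil} with real constants satisfying $D=0$ and
$C=B-\rho$. Write $2\om j=x^j+iy^j$ with $x^j$ and $y^j$ real. Then
$x^1,x^2,y^1$ are closed, and
\begin{equation}\label{eq:real}
dx^3=\rho x^1x^2,\qquad dy^2=-\epsilon x^1y^1,\qquad
dy^3=-Cx^1y^2-(Ax^1+Bx^2)y^1.
\end{equation}
Table \ref{tab} lists five such choices of constants. In the basis of its
last column, the equations \eqref{eq:real} are the defining equations of
the algebra in its first column.

\begin{table}[ht]
\[
\begin{array}{|l|c|c|c|c|c|l|}
\hline
\lie g&\epsilon&\rho&A&B&C&(e^1,\dots,e^6)\\
\hline
\lie h_1&0&0&0&0&0&(x^1,y^1,x^2,y^2,x^3,y^3)\\
\lie h_6&0&1&0&1&0&(-x^2,x^1,y^1,y^2,x^3,y^3)\\
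\lie h_8&0&0&1&0&0&(y^1,x^1,x^2,y^2,x^3,y^3)\\
\lie h_9&1&0&0&1&1&(y^1,x^1,x^3,-x^2,y^2,-y^3)\\
\lie h_{10}&1&1&0&0&-1&(x^1,-y^1,x^2,y^2,x^3,y^3)\\
\hline
\end{array}
\]
\caption{Five complex structures and their underlying real algebras.}
\label{tab}
\end{table}

For these structures it is enough to match the differentials, since the
brackets then match automatically. The next lemma adapts the duality of
semi-direct products in \cite[Section 4]{CLP} to complex bases.

\begin{lemma}\label{lem:mirror}
Let $(\lie g,J)$ be as in Table \ref{tab}. Suppose that
$a^1,a^2,a^3,b_1,b_2,b_3$ is a basis of $\lie g_\CC^*$ such that
$a^1,a^2,b_3$ are closed,
\begin{equation}\label{eq:ab}
da^3=\rho a^1a^2,\qquad db_2=Ca^1b_3,\qquad
db_1=\epsilon a^1b_2+(Aa^1+Ba^2)b_3,
\end{equation}
and $\Omega=\sum_j a^jb_j$ is real of type $(1,1)$. Then $(J,\Omega)$ is
pseudo-K\"ahler, and $\bom j\mapsto a^j$, $T_j\mapsto b_j$ defines an
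isomorphism $\DGA(\lie g,J)\to\DGA(\lie g,\Omega)$.
\end{lemma}
\bproof The form $\Omega$ is non-degenerate, and
$d\Omega=(\rho-B+C)a^1a^2b_3=0$. The map preserves differentials by
\eqref{eq:dbar} and \eqref{eq:ab}. Let $X_j,Y^j$ be the basis dual to
$a^j,b_j$. By \eqref{eq:ab}, its only possibly non-zero brackets are
\begin{align*}
[X_1,X_2]&=-\rho X_3,& [X_1,Y^3]&=-AY^1-CY^2,\\
[X_1,Y^2]&=-\epsilon Y^1,& [X_2,Y^3]&=-BY^1.
\end{align*}
As $X_j^\flat=b_j$, $(Y^j)^\flat=-a^j$ and the constants are real,
applying $\flat$ gives \eqref{eq:br} with $b_j,a^j$ in place of $T_j,\bom
j$. \eproof

\subsection{$\lie h_1$, $\lie h_8$, $\lie h_9$ and $\lie h_{10}$}
\label{sec:four}

Let $\sigma=1$ for $\lie h_{10}$, and $\sigma=-1$ for the other three
algebras. In all four cases $C=-\sigma\epsilon$, $\sigma\rho=\rho$,
$\sigma A=-A$ and $\sigma B=-B$. Therefore the substitution
\[
(a^1,a^2,a^3)=\sigma(x^1,x^2,x^3),\qquad (b_1,b_2,b_3)=(y^3,y^2,y^1)
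\]
turns \eqref{eq:real} into \eqref{eq:ab}. The form
\[
\Omega=\sigma(x^1y^3+x^2y^2+x^3y^1)
=2i\sigma(\om1\bom3+\om2\bom2+\om3\bom1)
\]
is real of type $(1,1)$, so Lemma \ref{lem:mirror} applies.

\subsection{$\lie h_6$}\label{sec:six}

Here $d\om1=d\om2=0$ and $d\om3=\om1x^2$. Take
\[
(a^1,a^2,a^3)=(\om1,x^2,\om3),\qquad (b_1,b_2,b_3)=(-\bom3,y^2,\bom1).
\]
Then $da^3=a^1a^2$, $db_1=a^2b_3$, and the other four forms are closed, as
\eqref{eq:ab} requires. The form
$\Omega=\om3\bom1-\om1\bom3+2i\om2\bom2$ is real of type $(1,1)$, so Lemma
\ref{lem:mirror} applies again.

\subsection{Conclusion}

\begin{theorem}\label{main}
{\rm (Cleyton--Poon \cite{CP})} For a six-dimensional real nilpotent Lie
algebra $\lie g$, the following are equivalent.
\begin{itemize}
\item[{\rm(1)}] $\DGA(\lie g,J)$ and $\DGA(\lie g,\Omega)$ are
quasi-isomorphic for some pseudo-K\"ahler structure $(J,\Omega)$ on
$\lie g$.
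\item[{\rm(2)}] $\lie g$ is isomorphic to $\lie h_1$, $\lie h_6$, $\lie
h_8$, $\lie h_9$ or $\lie h_{10}$.
\end{itemize}
\end{theorem}
\bproof Sections \ref{sec:four} and \ref{sec:six} show that (2) implies
(1).

Assume (1). By Section \ref{sec:nil}, $J$ is given by \eqref{eq:nil}, the
two DGAs are isomorphic, and $\lie f^1\cong\lie g_\CC$. Choose the basis
as at the start of Section \ref{sec:comp}. If $\epsilon=0$, Lemma
\ref{lem:zero} gives (2).

If $\epsilon=1$, then $|C|=|B-\rho|\neq0$ by Lemma \ref{lem:one}, and so
$\rho B=0$ by Proposition \ref{prop:key}. When $\rho=0$ we have $B\neq0$,
and we divide $\om3$ by $B$. Thus $(\rho,B)$ is $(0,1)$ or $(1,0)$, and
$|C|=1$. For $|z|=1$, passing to the basis $z\om1,\om2,z\om3$ preserves
$\epsilon,\rho,B$ and multiplies $C$ by $z^2$. We may therefore take
$C=B-\rho$. These are the rows $\lie h_9$ and $\lie h_{10}$ of Table
\ref{tab}. \eproof

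\begin{remark}\rm
The failure on $\lie h_{11}$ comes down to a sign. According to
\cite[Section 5.5]{CP}, the complex structures on this algebra have
$\epsilon=\rho=1$, $|C|=|B-1|$ and $B\in\RR\setminus\{0,1\}$. Since
$v=u+B\bar u$ is real, so is $u$, and $m=B$. The symplectic side thus has
the invariant $\{B,1/B\}$, while the complex side has $\{-B,-1/B\}$. This
agrees with the finding of \cite{CLP} that the mirror of a special
Lagrangian structure on $\lie h_{11}$ is an inequivalent structure on the
same algebra.
\end{remark}

\end{document}
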